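# A Sharp Threshold for the Deterministic Cramér-Rao Bound and the Number of Resolvable Sources in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**—An array of $M$ sensors that records $N$ snapshots delivers $2MN$ real numbers. A source in $R$ dimensions has $\kappa=N+R+1$ real unknowns if it is strictly non-circular (NC), and $\kappa=2N+R$ if its symbols are arbitrary. We prove that the resulting count of $2MN/\kappa$ sources is a sharp threshold for stable estimation in every dimension. For a large dense array and randomly placed sources, with no separation assumption, the deterministic Cramér-Rao bound (CRB) of a typical source is within a constant factor of the single-source CRB at every load below the threshold. At and above the threshold, this factor diverges. Below it, for rectangular arrays and Gaussian symbols, we also construct an estimator that locates all but an arbitrarily small fraction of the sources at an array signal-to-noise ratio (SNR) that does not grow with $M$. For an arbitrary geometry, we determine the largest number of sources with an invertible Fisher matrix up to a margin of $1+R(R+1)/2$ sensors. In particular, strict non-circularity multiplies the capacity of a large dense array by $(2N+R)/(N+R+1)$.

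## I. Introduction

Multi-dimensional ($R$-D) harmonic retrieval underlies direction finding, radar, and channel sounding. If the sources are strictly non-circular, as with BPSK or PAM, suitable algorithms resolve more of them and are more accurate [3]. Steinwandt, Roemer, Haardt, and Del Galdo [1] derived the deterministic $R$-D NC CRB, the counterpart of the bound in [2], and asked how many sources can be resolved and how large the gain is. They inferred the limit $2(M-1)$ numerically for a uniform linear array and computed the gain for two closely spaced sources. The two-source analysis was refined in [4]. Here we consider any dimension, any number of snapshots, and a number of sources proportional to $M$.

Earlier work falls into two groups. The first concerns noise-free identifiability. For $R=1$ and arbitrary signals, the generic limit is the parameter count [5]. The classical $R$-D guarantee for one snapshot is about $M/2^R$ sources [6]. Results on secant varieties reach the count for complex exponentials on special grids [7], [8], and come close to it more generally [9], [10]. For uniform rectangular arrays, [10] gives generic invertibility of the Fisher matrix up to about $\kappa$ sources below the count. None of these results bounds the size of the CRB, which could grow exponentially with $M$. The second group proves stability under a minimum separation or a prescribed cluster structure [12]–[16]. To our knowledge, no such result reaches the parameter count for $R\ge2$. A threshold of this kind is known in compressed sensing with i.i.d. Gaussian measurements [17], whereas an array is a fixed, highly structured measurement device.

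In this paper, we close the gap between the two groups for randomly placed sources. Our main results are Theorem 2, the sharp threshold for the CRB, and Theorem 3, which shows that the sources can be found from noisy data at every load below it. They are preceded by Theorem 1, which counts the identifiable sources for every array geometry.

Several ideas are borrowed. Theorem 1 adapts the stationarity argument of [10], [11]. Theorem 2 rests on a quantitative, probabilistic version of that argument, which combines symmetry, monotonicity, and a variance inequality in the spirit of [18]. Theorem 3 uses the link between information and estimation error as in [17], and the idea from [19] that competing decompositions share a tangent space.

Section II introduces the model. Section III treats arbitrary geometries, Section IV the threshold for the CRB, and Section V its achievability and the NC gain. Section VI concludes, and the appendices contain the proofs.

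*Notation:* The imaginary unit is $\mathrm j$, and $\preceq$ is the positive semidefinite order. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. Logarithms are natural, and "a.e." refers to Lebesgue measure.

## II. Data Model

The $M$ sensors occupy a set $\mathcal P\subset\mathbb R^R$ that is not contained in a hyperplane. The $N$ snapshots at position $t\in\mathcal P$ are

$$x(t)=\sum_{i=1}^d e^{\mathrm j\mu_i^{T}t}s_i+n(t)\in\mathbb C^N,\tag{1}$$

where $s_i\ne0$ and the noise is white circular Gaussian with variance $\sigma_{\rm n}^2$. In the *arbitrary-signal model*, $s_i\in\mathbb C^N$ is unknown. In the *NC model*, $s_i=e^{\mathrm j\varphi_i}s_{0,i}$ with unknown $\varphi_i\in\mathbb R$ and $s_{0,i}\in\mathbb R^N$. We treat both at once by setting

$$\kappa=\begin{cases}N+R+1&\text{(NC)},\\ 2N+R&\text{(arbitrary)},\end{cases}\qquad \alpha_{\rm c}=\frac{2N}{\kappa}.$$

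We regard the data as a vector in a real Euclidean space $\mathcal H$ of dimension $D=2MN$, with $\langle x,z\rangle=\operatorname{Re}\sum_t x(t)^Hz(t)$. The derivatives with respect to the parameters of source $i$ span a $\kappa$-dimensional space $T_i$. Its elements are

$$e^{\mathrm j(\varphi_i+\mu_i^Tt)}\big[\dot s+\mathrm j(\dot\varphi+\dot\mu^Tt)s_{0,i}\big],\quad \dot s\in\mathbb R^N\qquad\text{(NC)},$$

$$e^{\mathrm j\mu_i^Tt}\big[\dot s+\mathrm j(\dot\mu^Tt)s_i\big],\quad \dot s\in\mathbb C^N\qquad\text{(arbitrary)},$$

with real $\dot\varphi$ and $\dot\mu$. By the Slepian-Bangs formula, the Fisher matrix of the source parameters is $2/\sigma_{\rm n}^2$ times the Gram matrix of these derivatives. It is invertible exactly when $T_1,\dots,T_d$ are linearly independent.

Let $V_{-i}=\sum_{l\ne i}T_l$. The information $F_i$ on $\mu_i$, with all other parameters unknown, is given by

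$$\dot\mu^TF_i\dot\mu=\frac{2}{\sigma_{\rm n}^2}\min_v\operatorname{dist}^2(v,V_{-i}),\tag{2}$$

where $v$ ranges over the elements of $T_i$ with the given $\dot\mu$. The CRB of $\mu_i$ is $C_i=F_i^{-1}$, taken as infinite if $F_i$ is singular. When the full Fisher matrix is invertible, $C_i$ is the block of source $i$ in the bound of [1] or [2].

Let $F_i^\circ$ and $C_i^\circ$ denote these matrices when source $i$ is present alone. In both models,

$$F_i^\circ=\frac{2\|s_i\|^2}{\sigma_{\rm n}^2}\sum_t(t-\bar t)(t-\bar t)^T,$$

where $\bar t$ is the array centroid. Finally, define

$$\gamma_i=\min_{v\in T_i,\ \|v\|=1}\operatorname{dist}^2(v,V_{-i}),\qquad\text{so that}\qquad \gamma_iF_i^\circ\preceq F_i\preceq F_i^\circ .$$

## III. Number of Identifiable Sources for Arbitrary Arrays

For $1\le c\le R$, let $m_c$ be the least number of sensors outside an affine subspace of codimension $c$. Put

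$$\bar d(u)=2N\min\Big\{\frac{M-u}{\kappa},\ \min_{1\le c\le R}\frac{m_c-u}{c}\Big\}.$$

**Theorem 1.** *Let $u_R=1+R(R+1)/2$. For every array and every $N$:*

1. *If $d>\bar d(0)$, the Fisher matrix is always singular.*
2. *If $d\le\bar d(u_R)$, it is invertible for a.e. choice of the parameters.*
3. *In the NC model with $N\ge d$, it is invertible for a.e. choice of the parameters if and only if $d\le 2M-R-1$.*

*Proof:* See Appendix A. ∎

*Remark 1:* The margin is 2, 4, and 7 sensors for $R=1,2,3$. For $R=1$, part 3 proves the limit $2(M-1)$ of [1] for generic parameters and every linear array.

*Remark 2:* The constraints involving $m_c$ are the same in both models. For example, a planar L-shaped array with $b$ sensors off its longer leg cannot identify more than $2Nb$ sources, whether or not non-circularity is exploited.

## IV. Deterministic $R$-D CRB for Proportionally Many Sources

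An invertible Fisher matrix may be too ill-conditioned to be useful. We now bound the size of the CRB.

An array is *$\theta$-dense* if $\mathcal P\subset\{0,\dots,L-1\}^R$ and $M\ge\theta L^R$. This covers filled rectangles and disks, as well as arrays with a constant fraction of their sensors removed arbitrarily.

In a *random scenario*, $s_i=e^{\mathrm j\varphi_i}s_{0,i}$, and the following variables are all independent:

- The frequencies $\mu_i$ are uniform on $[-\pi,\pi)^R$.
- The phases $\varphi_i$ are uniform on $[-\pi,\pi)$.
- The vectors $s_{0,i}\ne0$ share a law that is invariant under permutations and sign changes of the entries.

BPSK, symmetric PAM, and Gaussian symbols qualify. In the arbitrary-signal model, $s_{0,i}$ may also be complex. The randomness only selects the scenario, and the CRB remains the deterministic one.

**Theorem 2.** *Consider a random scenario on a $\theta$-dense array, in either model.*

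1. *For all $\epsilon,\delta\in(0,1)$ there are $\Lambda$ and $L_0$, depending only on $R,\theta,\epsilon,\delta$, with the following property. If $L\ge L_0$ and $d\le(1-\epsilon)\alpha_{\rm c}M$, then for every $N$ and every source $i$,*

$$\Pr\{C_i^\circ\preceq C_i\preceq\Lambda C_i^\circ\}\ge1-\delta .$$

2. *If $N$ is fixed, $L\to\infty$, and $\liminf d/M\ge\alpha_{\rm c}$, then $\mathbb E\operatorname{Tr}(C_i^\circ F_i)\to0$. Hence the ratio of $C_i$ to $C_i^\circ$ diverges in probability in every direction.*

*Proof:* See Appendix B. ∎

The proof shows that a direction in which almost all information is lost must be nearly independent of the interfering sources. By symmetry, the average information in any fixed direction is positive as long as the count leaves room. No such direction can therefore exist.

*Remark 3:* Rescaling a source does not change $T_i$, so Theorem 2 also holds for arbitrary unequal powers. The exceptional probability $\delta$ cannot be removed, because a source may have an arbitrarily close neighbor.

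## V. Achievability and the NC Gain

### A. Recovery at a Fixed Array SNR

The CRB is local and does not exclude a distant set of sources that explains the data equally well. The next theorem is global.

**Theorem 3.** *Consider a random scenario on a $\theta$-dense uniform rectangular array. Let the symbols be i.i.d. Gaussian with unit variance, real in the NC model and circular in the arbitrary-signal model. For all $\epsilon,\delta\in(0,1)$ there are $\varrho_0$ and $L_0$, depending only on $R,N,\theta,\epsilon,\delta$, with the following property. If*

$$L\ge L_0,\qquad \epsilon M\le d\le(1-\epsilon)\alpha_{\rm c}M,\qquad M/\sigma_{\rm n}^2\ge\varrho_0,$$

*then a randomized estimator returns $d$ frequencies such that the expected fraction of sources with no estimate within $\delta/L$ in every coordinate (modulo $2\pi$) is at most $\delta$.*

*Proof:* See Appendix C. ∎

The SNR per sensor may thus decay like $1/M$, while most sources are located to a small fraction of the beamwidth.

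### B. NC Gain

Evaluate both bounds on the same random scenario with real $s_{0,i}$, and define the NC gain of source $i$ as $\eta_i=\operatorname{Tr}C_i^{\rm arb}/\operatorname{Tr}C_i^{\rm nc}$.

**Corollary 1.** *Fix $N$, and let $L\to\infty$ on $\theta$-dense arrays with $d/M\to\alpha$.*

- *If $\alpha<2N/(2N+R)$, then $\eta_i$ is bounded in probability.*
- *If $2N/(2N+R)\le\alpha<2N/(N+R+1)$, then $\eta_i\to\infty$ in probability.*

*Proof:* By (2), $C_i^\circ\preceq C_i^{\rm nc}\preceq C_i^{\rm arb}$. Apply Theorem 2 to each model. ∎

Table I lists the thresholds. Their ratio $(2N+R)/(N+R+1)$ equals 1 for one snapshot and tends to 2 as $N\to\infty$.

**Table I.** Critical number of sources per sensor (arbitrary signals, NC signals).

| | $N=1$ | $N=2$ | $N=20$ | $N\to\infty$ |
|---|---|---|---|---|
| $R=1$ | 2/3, 2/3 | 4/5, 1 | 40/41, 20/11 | 1, 2 |
| $R=2$ | 1/2, 1/2 | 2/3, 4/5 | 20/21, 40/23 | 1, 2 |
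| $R=3$ | 2/5, 2/5 | 4/7, 2/3 | 40/43, 5/3 | 1, 2 |

## VI. Conclusion

For large dense arrays in any dimension, randomly placed sources can be estimated stably at every load below the parameter count, and their Fisher information collapses at that count. The main benefit of strict non-circularity in this regime is to move the threshold.

The results have three limitations. The constants $\Lambda$ and $\varrho_0$ produced by the proofs are very large. The estimator in Theorem 3 samples from a posterior distribution, and we claim neither that it is computationally efficient nor that it attains the CRB. Finally, the converse statements concern the Fisher information and are not lower bounds on the Bayes risk.

## Appendix A: Proof of Theorem 1

Let $\mathcal Q\subset\mathbb R^K$ be finite and not contained in a hyperplane. Let $\mathcal L$ be the $(K+1)$-dimensional space of complex affine functions on $\mathcal Q$, and let $\chi_\vartheta(q)=e^{\mathrm j\vartheta^Tq}$. By analyticity, the $\chi_\vartheta$ with $\vartheta$ in any set of positive measure span $\mathbb C^{\mathcal Q}$.

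**Lemma 1.** *Suppose that $|\mathcal Q\setminus\mathcal F|\ge ch+\binom{c-1}{2}$ whenever the affine hull of $\mathcal F\subset\mathcal Q$ has codimension $c\ge1$, where $c=K+1$ for $\mathcal F=\emptyset$. Then $\chi_{\vartheta_1}\mathcal L,\dots,\chi_{\vartheta_h}\mathcal L$ are independent for a.e. $(\vartheta_i)$.*

*Proof:* The dimension of $S_n=\sum_{i\le n}\chi_{\vartheta_i}\mathcal L$ is a.e. constant. Let $\Delta_n=\dim S_n-\dim S_{n-1}$. Translating all parameters by $-\vartheta_n$ shows that $\mathcal K(\vartheta_1,\dots,\vartheta_{n-1})=\mathcal L\cap S_{n-1}$ has dimension $K+1-\Delta_n$ a.e. Hence $\Delta_n$ is nonincreasing.

Suppose that $\Delta_h\le K$. Let $n\ge h$ be the first index with $\Delta_n=\Delta_{n+1}$, and put $c=K+1-\Delta_n\ge1$. The spaces $\mathcal K(\vartheta_1,\dots,\vartheta_{n-1})$ and $\mathcal K(\vartheta_2,\dots,\vartheta_n)$ lie in $\mathcal K(\vartheta_1,\dots,\vartheta_n)$, and all three have dimension $c$. They therefore coincide a.e. Replacing the arguments one at a time shows that they equal a fixed space $\mathcal K_0$ a.e.

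By translation and Fubini's theorem, a generic $S_{n-1}$ contains $\chi_\vartheta\mathcal K_0$ for a.e. $\vartheta$. It thus contains every function supported on $\mathcal Q\setminus\mathcal F$, where $\mathcal F$ is the common zero set of $\mathcal K_0$. Consequently, $\mathcal K_0$ consists of all affine functions that vanish on $\mathcal F$, and the hull of $\mathcal F$ has codimension $c$.

Now restrict the spaces $S_m$ to $\mathcal F$. Their dimension increments are nonincreasing and at most $\Delta_n$, and the $n$th equals $\Delta_n$. So the first $n-1$ increments also equal $\Delta_n$, and

$$|\mathcal Q\setminus\mathcal F|=\sum_{m<n}(\Delta_m-\Delta_n)\le(h-1)c+\binom c2=ch+\binom{c-1}2-1 .$$

The inequality holds because the terms with $h\le m<n$ are distinct integers in $[1,c-1]$. This contradicts the hypothesis. ∎

*Part 1.* Independence of the $T_i$ requires $\kappa d\le2MN$. For an affine subspace of codimension $c$, each $T_i$ contains a $c$-dimensional space of functions that vanish on it, namely $\mathrm j\,l(t)e^{\mathrm j\mu_i^Tt}s_i$ with $l$ real, affine, and zero on the subspace. Hence also $cd\le2Nm_c$.

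*Part 2.* The Jacobian is injective over $\mathbb R$ exactly when, stacked on its complex conjugate, it has full column rank over $\mathbb C$. The stacked matrix consists of $N'$ layers, each indexed by a set $\mathcal Q\subset\mathbb R^K$.

- In the NC model, $N'=N$, $K=R+1$, $\mathcal Q=\{\pm(1,t):t\in\mathcal P\}$, and $\vartheta_i=(\varphi_i,\mu_i)$. The amplitudes of source $i$ in the layers are the entries of $s_{0,i}$.
- In the arbitrary-signal model, $N'=2N$, $K=R$, and $\vartheta_i=\mu_i$. Half of the layers have $\mathcal Q=\mathcal P$ and amplitudes $s_i$. The others have $\mathcal Q=-\mathcal P$ and amplitudes $s_i^*$.

The minors are analytic in $(\vartheta_i)$ and polynomial in the amplitudes. It suffices to find one full-rank instance, treating $s_i$ and $s_i^*$ as independent variables.

Choose each amplitude vector to be a coordinate vector, with at most $h=\lceil d/N'\rceil$ sources assigned to each layer. The matrix becomes block diagonal. The columns of a block span $\chi_{\vartheta_i}\mathcal L$ for the sources assigned to it, and consist of the single function $\chi_{\vartheta_i}$ for each other source. A generic $\chi_\vartheta$ avoids any given proper subspace. Hence every block has full column rank a.e., provided that $|\mathcal Q|\ge d+Kh$ and Lemma 1 applies.

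In the arbitrary-signal model, $d\le\bar d(u_R)$ gives $M\ge d+Rh+\binom R2$ and $m_c\ge ch+\binom R2$. These inequalities imply both conditions.

In the NC model, put $w=R^2+1\ge\binom{R+1}2$. Then $d\le\bar d(u_R)$ gives

$$2M\ge d+(R+1)h+w,\qquad 2m_c\ge ch+w .$$

The first inequality gives $|\mathcal Q|\ge d+Kh$ and covers $\mathcal F=\emptyset$. If $\mathcal F$ meets both halves of $\mathcal Q$, then $|\mathcal Q\setminus\mathcal F|\ge2m_c$, and the second applies. If $\mathcal F$ lies in one half, then $|\mathcal Q\setminus\mathcal F|\ge M+m_{c-1}$, with $m_0=0$. For $c=1$ this is at least $h$. For $c\ge2$, averaging the two inequalities shows that it is at least $ch+w$.

*Part 3.* Here $h=1$, so Lemma 1 is not needed, and $2M\ge d+R+1$ suffices. Conversely, an orthogonal change of snapshots makes all symbols vanish outside $d$ snapshots. Counting in those snapshots gives $d(d+R+1)\le2Md$. ∎

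## Appendix B: Proof of Theorem 2

From now on, $L$ is large, and $c,C>0$ are constants that depend only on $R,N,\theta,\epsilon$. A subscript marks any further dependence. Integrals over $\mu$ use the uniform probability measure. A cube of *radius* $r$ has half-side $r/L$.

Let $\mathcal A\subset\mathcal H$ consist of the affine functions $v(t)=b_0+\sum_{a=1}^Rb_at_a/L$ with $b_a\in\mathbb C^N$. Its real dimension is $\ell=2N(R+1)$. Fix an isometry $B:\mathbb R^\ell\to\mathcal A$, and let $U_\mu$ denote multiplication by $e^{\mathrm j\mu^Tt}$. Then $T_i\subset U_{\mu_i}\mathcal A$.

Let $\Pi_n$ be the orthogonal projection onto $(T_1+\dots+T_n)^\perp$, and define

$$Z_n(\mu)=B^TU_\mu^T\Pi_nU_\mu B,\qquad Z_n=Z_n(0).$$

We have $0\preceq Z_n\preceq Z_{n-1}\preceq I$, and the law of $Z_n(\mu)$ does not depend on $\mu$. Write $Z_{-i}$ for the matrix built from all sources except the $i$th. Then $\gamma_i\ge\lambda_\ell(Z_{-i}(\mu_i))$, and $Z_{-i}(\mu_i)$ has the law of $Z_{d-1}$.

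**Proposition 1.** *For all $\epsilon,\delta\in(0,1)$ there is $\tau>0$ such that $\Pr\{\lambda_\ell(Z_n)<\tau\}\le\delta$ whenever $L$ is large and $n\kappa\le(1-\epsilon)D$. Both $\tau$ and the required size of $L$ depend only on $R,N,\theta,\epsilon,\delta$. Zero symbol vectors are allowed here.*

### A. Preliminaries

Let $b=\max_{a\ge0}\|b_a\|$. If $\|b_a\|<b/(2R)$ for all $a\ge1$, then $\|v(t)\|\ge b/2$ everywhere. Otherwise, each grid line in some direction has at most $1+4RuL$ points with $\|v(t)\|\le ub$. Hence, for every $\beta>0$,

$$\|v(t)\|\ge c_\beta b\ \text{ at all but }\beta M\text{ sensors},\qquad cMb^2\le\|v\|^2\le CMb^2.\tag{3}$$

For $x\in\mathcal H$, put $\psi_x(\mu)=B^TU_\mu^Tx$. Parseval's identity and (3) give

$$\int\|\psi_x(\mu)\|^2d\mu\le C\|x\|^2/M.\tag{4}$$

The same bound holds for all derivatives of $\psi_x$ with respect to $L\mu$.

The matrix $\mathbb E\Pi_n$ commutes with multiplication by $e^{\mathrm j\varphi}$, with every $U_\mu$, and with signed permutations of the snapshots. These symmetries make it, in turn, complex-linear, block diagonal in $t$, and scalar on each block. So it multiplies $x(t)$ by a number $\pi_t\in[0,1]$. The average of the $\pi_t$ is $p_n=1-\mathbb E\dim(T_1+\dots+T_n)/D$. By (3),

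$$\mathbb EZ_n\preceq Cp_nI,\qquad\text{and}\qquad \mathbb EZ_n\succeq c_0I\ \text{ if } n\kappa\le(1-\epsilon/2)D,\tag{5}$$

where $c_0>0$ depends only on $R,N,\theta,\epsilon$.

We use the Efron-Stein inequality [20, Thm. 3.1] in the following form. If $f_n$ is a symmetric function of $n$ i.i.d. variables and $f_{n-1}$ is a function of the first $n-1$, then $\operatorname{Var}f_n\le n\,\mathbb E(f_n-f_{n-1})^2$.

### B. From Positive Probability to High Probability

**Lemma 2.** *Let $Q$ be a cube of radius $r\in[1,L]$ that contains a point with $\lambda_k(Z_n(\mu))\ge\tau$. For every $p\le1/2$, we have $\lambda_k(Z_n(\mu))\ge p^{C_\tau r}$ on all but a fraction $p$ of $Q$.*

*Proof:* Let $f(\mu)$ be $2^{-\ell}$ times the $k$th elementary symmetric function of the eigenvalues. It is a trigonometric polynomial of degree at most $2\ell L$ in each variable, and $2^{-\ell}\lambda_k^k\le f\le\lambda_k\le1$. Choose $\mu_0\in Q$ with $f(\mu_0)\ge2^{-\ell}\tau^\ell$.

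Let $E$ occupy a fraction $p$ of $Q$. By polar coordinates, some segment from $\mu_0$ to a boundary point $\mu_1$ meets $E$ in relative length at least $p/R$. The function $g(z)=f(\mu_0+z(\mu_1-\mu_0))/f(\mu_0)$ has exponential type at most $Cr$ and is bounded by $C_\tau$ on the real line. Hence $G=\max_{|z|\le4}|g|\le C_\tau e^{Cr}$.

Kovrijkine's lemma [21, Lemma 1] states that an entire function with $|g(0)|\ge1$ satisfies $\sup_{E'}|g|\ge(|E'|/C)^{\log_2G}$ for every $E'\subset[0,1]$ of positive measure. Thus $\sup_Ef>p^{C_\tau r}$ for a suitable $C_\tau$, which proves the claim. ∎

**Lemma 3.** *Suppose that $n\le D$ and $\Pr\{\lambda_k(Z_n)\ge\tau\}\ge\tau$. A given cube of radius $r\in[1,L]$ contains a point with $\lambda_k(Z_n(\mu))\ge\tau^2/2$, except with probability $C_\tau r^{-R}$. Consequently, for $p\le1/2$,*

$$\Pr\{\lambda_k(Z_n)<p^{C_\tau r}\}\le p+C_\tau r^{-R}.\tag{6}$$

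*Proof:* Let $f_n$ be the average of $\min\{1,\lambda_k(Z_n(\mu))/\tau\}$ over the cube, so that $\mathbb Ef_n\ge\tau$. The projection $\Pi_{n-1}-\Pi_n$ has rank at most $\kappa$. By (4),

$$\int\operatorname{Tr}\big(Z_{n-1}(\mu)-Z_n(\mu)\big)\,d\mu\le C/M .$$

The cube has measure at least $cr^R/M$. Weyl's inequality therefore gives $0\le f_{n-1}-f_n\le C/(\tau r^R)$, and translation invariance gives $\mathbb E(f_{n-1}-f_n)\le C/(\tau M)$. By Efron-Stein, $\operatorname{Var}f_n\le C/(\tau^2r^R)$.

Chebyshev's inequality yields $f_n\ge\tau/2$, and hence the first claim, except with probability $C_\tau r^{-R}$. Lemma 2 and translation invariance then give (6). ∎

### C. Proof of Proposition 1

We prove the statement for $\lambda_k$, for all $\epsilon$ and $\delta$, by induction on $k$. The case $k=0$ is trivial with $\lambda_0=1$. Put

$$n_0=\lfloor(1-\epsilon)D/\kappa\rfloor,\qquad n_1=\lfloor(1-\epsilon/2)D/\kappa\rfloor,$$

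so that $n_1-n_0\ge\epsilon n_1/4$. Choose $\eta\in(0,1)$ with

$$4\eta+2\sqrt{8\ell\eta/\epsilon}<c_0.\tag{7}$$

By induction, there is $\tau_1\le1$ with $\Pr\{\lambda_{k-1}(Z_{n_1})<\tau_1\}\le\eta$. We claim that

$$\Pr\{\lambda_k(Z_{n_0})\ge\eta^2\tau_1\}\ge\eta.\tag{8}$$

Suppose not. Put $\tau=\eta\tau_1$ and $Y_n=\tau(Z_n+\tau I)^{-1}$. Then $0\preceq Y_{n-1}\preceq Y_n\preceq I$. An eigenvalue of $Z_n$ that is at least $\tau_1$ gives an eigenvalue of $Y_n$ that is at most $\eta$. One below $\eta^2\tau_1$ gives an eigenvalue of at least $1-\eta$. Hence

$$\mathbb E\operatorname{Tr}Y_{n_1}\le\ell-k+1+2\eta(k-1),\qquad \mathbb E\operatorname{Tr}Y_{n_0}\ge(1-2\eta)(\ell-k+1).$$

So some $n\in(n_0,n_1]$ satisfies $\mathbb E\operatorname{Tr}(Y_n-Y_{n-1})\le2\ell\eta/(n_1-n_0)$. Since $\|Y_n-Y_{n-1}\|_F^2\le\operatorname{Tr}(Y_n-Y_{n-1})$, Efron-Stein applied to each entry gives

$$\mathbb E\|Y_n-\mathbb EY_n\|_F^2\le8\ell\eta/\epsilon .$$

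The failure of (8) also gives $\mathbb E\lambda_1(Y_n)\ge1-2\eta$. Therefore $\lambda_1(\mathbb EY_n)\ge1-2\eta-\sqrt{8\ell\eta/\epsilon}$. As $Z_n\preceq2(I-Y_n)$, we obtain

$$\lambda_\ell(\mathbb EZ_n)\le4\eta+2\sqrt{8\ell\eta/\epsilon},$$

which contradicts (5) and (7). This proves (8).

Now apply (6) at $n=n_0$, with $p=\delta/2$ and $r$ large. This proves the statement for $\lambda_k(Z_{n_0})$, and monotonicity extends it to all $n\le n_0$. ∎

### D. Completion of the Proof

*Part 1.* For fixed $N$, the claim follows from Proposition 1 and $F_i\succeq\gamma_iF_i^\circ$. To make it uniform in $N$, choose $N_0$ with $\alpha_{\rm c}(N_0)\ge(1-\epsilon/2)\sup_N\alpha_{\rm c}(N)$. If $N\ge2N_0$, split the snapshots into blocks with lengths in $[N_0,2N_0)$.

Each block $b$ satisfies the load condition with $\epsilon/2$. Since only finitely many block lengths occur, there is a common $\tau$ such that $\lambda^{(b)}=\lambda_{\min}(Z^{(b)}_{-i}(\mu_i))$ is at least $\tau$ with probability $1-\delta/2$. By (2),

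$$F_i\succeq\sum_b\lambda^{(b)}w_bF_i^\circ,$$

where $w_b$ is the fraction of the energy of $s_i$ in block $b$. The $\lambda^{(b)}$ are independent of $s_i$. By Markov's inequality, the blocks with $\lambda^{(b)}\ge\tau$ carry at least half of the energy with probability $1-\delta$. Take $\Lambda=2/\tau$.

*Part 2.* In a scenario with $n_0$ sources, the spaces $T_i$ with $\gamma_i>0$ are independent. Proposition 1 thus gives $p_{n_0}\le\epsilon+\delta+o(1)$. For large $L$ we have $d-1\ge n_0$, so $p_{d-1}\le p_{n_0}$. As $\epsilon$ and $\delta$ are arbitrary, $p_{d-1}\to0$. By (2), $F_i\preceq\lambda_1(Z_{-i}(\mu_i))F_i^\circ$, and the upper bound in (5), whose constant does not depend on $\epsilon$, completes the proof. ∎

## Appendix C: Proof of Theorem 3

Write $|\mu|_L=L\|\mu\|_\infty$, with coordinates reduced modulo $2\pi$. Divide the frequency torus into $L^R$ cubes of side $2\pi/L$, called *cells*.

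Describe source $i$ by $\xi_i\in\mathbb R^\kappa$. Its entries are $L\mu_i$, the phase in the NC model, and the real symbol coordinates, scaled to be standard normal. After dividing (1) by $\sqrt M$, the data are

$$y=f(\xi)+uw,\qquad f(\xi)=\sum_if_1(\xi_i),\qquad u^2=\sigma_{\rm n}^2/(2M),$$

where $w$ is standard normal in $\mathcal H$. The first two derivatives of $f_1$ have norm at most $C(1+\|s_i\|)$. By (3), the smallest singular value of its Jacobian is at least $c\min(1,\|s_i\|)$. The estimator may increase $u$ by adding noise.

The proof shows that the optimal denoiser leaves a residual that is almost orthogonal to the tangent spaces of the true sources, and to those of no other source.

### A. The Residual of the Optimal Denoiser

We use two identities. Let $x$ have law $P$ with finite second moments, and let $y_u=x+uw$. Let $\bar w_u^P$ and $\bar w_u^{Q}$ be the conditional means of $w$ given $y_u$, computed under the priors $P$ and $Q$, where $Q$ is Gaussian. Then [22], [23]

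$$I(x;y_\sigma)=\int_\sigma^\infty\mathbb E\|w-\bar w_u^P\|^2\frac{du}u,\qquad \operatorname{KL}(P_\sigma\|Q_\sigma)=\int_\sigma^\infty\mathbb E\|\bar w_u^P-\bar w_u^{Q}\|^2\frac{du}u.\tag{9}$$

Here $P_\sigma$ and $Q_\sigma$ are the laws of $y_\sigma$ under the two priors, and the expectations are taken under $P$.

For a parameter vector $\zeta$, let $\Pi_\zeta$ project onto the orthogonal complement of the sum of its tangent spaces.

**Lemma 4.** *For every $\eta\in(0,1/4)$ there is $\sigma_0>0$ with the following property. For every large $L$, there are $u\ge\sigma_0$ and a random vector $\zeta$ with the same law as $\xi$, with $(\xi,\zeta)$ independent of $w$, such that*

$$\mathbb E\|\xi_i-\zeta_i\|^2\le C\eta,\qquad \mathbb E\big\|\mathbb E[w\mid y]-\Pi_\zeta w\big\|^2\le C\sqrt\eta\,M.$$

*Proof:* *Step 1: choice of scale.* Let $J$ be the Jacobian of $f$ at a random parameter, with blocks $J_i$. The $i$th diagonal block of $(I+k^2J^TJ)^{-1}$ is at most $(I+k^2\gamma_iJ_i^TJ_i)^{-1}$. By Proposition 1, there is $\beta\ge1$, independent of $L$, such that

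$$\mathbb E\operatorname{Tr}(I+k^2J^TJ)^{-1}\le\eta M\qquad\text{for all }k\ge\beta/2.\tag{10}$$

Put $\sigma_1=\sqrt\eta/\beta^2$.

Next, for $\sigma\le1/2$, quantize all parameters to precision $\sigma$, rounding the symbols symmetrically. The quantized signal $f_{\rm q}$ is determined by the cell occupancies and by the remaining digits of the sources, listed in cell order. Its entropy is at most $\kappa d\log(1/\sigma)+CM$.

The errors of the individual sources are independent, and they have zero mean by sign symmetry. Hence $\mathbb E\|f-f_{\rm q}\|^2\le CM\sigma^2$, and

$$I(f;y_\sigma)\le H(f_{\rm q})+\frac{\mathbb E\|f-f_{\rm q}\|^2}{2\sigma^2}\le\kappa d\log(1/\sigma)+CM .$$

Let $\sigma_0=2^{-m}\sigma_1$, where $m$ is large in terms of $\eta$ and $\sigma_1$. By (9), some octave $[\sigma,2\sigma]\subset[\sigma_0,\sigma_1]$ satisfies

$$\mathbb E'\|w-\bar w\|^2\le\kappa d+\eta M,\qquad \bar w=\mathbb E[w\mid y_u].\tag{11}$$

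Here $\mathbb E'$ also averages over $\log u$, uniformly on that octave.

*Step 2: linearization.* Put $\rho=\beta\sigma\le\sqrt\eta$. Draw $\zeta$ from the prior and, independently, a standard normal $g\in\mathbb R^{\kappa d}$. Obtain $\xi$ by multiplying the symbol coordinates of $\zeta$ by $\sqrt{1-\rho^2}$ and then adding $\rho g$ to all coordinates. Then $\xi$ has the prior law. With $J$ evaluated at $\zeta$,

$$f(\xi)=f(\zeta)+\rho Jg+e .$$

The remainder $e$ is a sum of independent terms, which again have zero mean by sign symmetry. Thus $\mathbb E\|e\|^2\le CM\rho^4\le C\eta M\sigma^2$.

Let $k=\rho/u\ge\beta/2$ and $A=I+k^2JJ^T$. If $e$ were zero, the conditional mean of $w$ given $(y_u,\zeta)$ would be

$$\hat w=A^{-1}(y_u-f(\zeta))/u=A^{-1}(w+kJg+e/u).$$

Diagonalizing $JJ^T$ and using (10) gives

$$\mathbb E\|\hat w-\Pi_\zeta w\|^2\le2\,\mathbb E\operatorname{Tr}(I+k^2J^TJ)^{-1}+2\,\mathbb E\|e\|^2/u^2\le C\eta M .$$

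Let $\tilde w=\mathbb E[w\mid y_u,\zeta]$ be the true conditional mean. Apply the second identity in (9) conditionally on $\zeta$, with $Q$ the law of $f(\zeta)+\rho Jg$. By convexity, the expected divergence is at most $\mathbb E\|e\|^2/(2\sigma^2)$. So $\mathbb E'\|\tilde w-\hat w\|^2\le C\eta M$, and therefore

$$\mathbb E'\|\tilde w-\Pi_\zeta w\|^2\le C\eta M.\tag{12}$$

*Step 3: comparison.* By (10), $\mathbb E\|w-\Pi_\zeta w\|^2=\mathbb E\operatorname{rank}J\ge\kappa d-\eta M$. With (12), this gives $\mathbb E'\|w-\tilde w\|^2\ge\kappa d-C\sqrt\eta M$. By orthogonality and (11),

$$\mathbb E'\|\tilde w-\bar w\|^2=\mathbb E'\|w-\bar w\|^2-\mathbb E'\|w-\tilde w\|^2\le C\sqrt\eta M .$$

Combine this with (12) and choose a suitable $u$ in the octave. ∎

### B. Non-Degeneracy Throughout a Cell

Proposition 1 concerns a fixed frequency. We need it simultaneously at all frequencies of a cell that are not close to a source.

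**Lemma 5.** *For every $\delta\in(0,1)$ there is $\tau>0$ such that, for each cell $Q$, the following holds with probability at least $1-\delta$:*

$$Z_d(\mu')\succeq\tau I\quad\text{for all }\mu'\in Q\text{ with }\min_i|\mu'-\mu_i|_L\ge\delta .$$

*Proof:* We may assume that $Q$ contains the origin. All sides of the array are at least $\theta L$. Remove $h=\lceil\epsilon\theta L/(8R)\rceil$ layers from each face to obtain a subarray $\mathcal P'$. It has at least $(1-\epsilon/2)M$ sensors, so Proposition 1 applies to it with $\epsilon/2$ and $\theta/2$. Primes on $Z$ and $\gamma_i$ refer to $\mathcal P'$.

*Step 1: a tail bound.* We claim that, for each fixed $c>0$,

$$\Sigma=\sum_i(\gamma_i')^{-1/2}\exp\big(-c|\mu_i|_L^{3/4}\big)$$

is bounded in probability, uniformly in $L$.

Let $b\le2\pi L$ be a power of two, and cover $\{|\mu|_L\le b\}$ by $O(b^{R/3})$ cubes of radius $r=b^{2/3}$. By Proposition 1 and Lemma 3, except with probability $Cb^{-R/3}$, every cube contains a point where $\lambda_\ell(Z'_d)$ exceeds a fixed positive constant. The same then holds for every $Z'_{-i}\succeq Z_d'$.

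The frequency $\mu_i$ is independent of $Z'_{-i}$. Apply Lemma 2 with $p=b^{-R-1}$ to each $Z_{-i}'$ in each cube that contains such a point. The expected number of sources that fall in their own exceptional sets is at most $Cpb^R=C/b$. Also, the cubes contain at most $b^{R+1}$ sources, except with probability $C/b$. Thus, except with probability $Cb^{-1/3}$,

$$\sum_{|\mu_i|_L\le b}(\gamma_i')^{-1/2}\le\exp(Cb^{2/3}\log b).$$

The failure probabilities are summable over dyadic $b\ge b_0$, and their sum tends to zero as $b_0\to\infty$. Since $3/4>2/3$, the claim follows.

*Step 2: a filter that removes $\mu'$.* Define the real trigonometric polynomial

$$\phi(\mu)=1-\prod_{a=1}^R\Big|\frac1h\sum_{m=0}^{h-1}e^{\mathrm jm(\mu_a-\mu_a')}\Big|^2=\sum_q\phi_qe^{\mathrm j\mu^Tq},$$

where $a$ indexes the coordinates. It has a double zero at $\mu'$, satisfies $\|\nabla\phi\|\le CL$, and is at least $c\delta^2$ when $|\mu-\mu'|_L\ge\delta$.

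The filter $(Wx)(t)=\sum_q\phi_qx(t+q)$, $t\in\mathcal P'$, has norm at most 2. For $b_0\in\mathbb C^N$ and $G\in\mathbb C^{N\times R}$,

$$W\big[e^{\mathrm j\mu^Tt}(b_0+\mathrm jGt)\big]=e^{\mathrm j\mu^Tt}\big[\phi(\mu)(b_0+\mathrm jGt)+G\nabla\phi(\mu)\big].$$

So $W$ annihilates $U_{\mu'}\mathcal A$. Because $\phi$ is real, $W$ maps $T_i$ into the tangent space of source $i$ on $\mathcal P'$. The triangular form above and (3) give $\|v_i\|\le C\delta^{-4}\|Wv_i\|$ for $v_i\in T_i$.

Let $v\in U_{\mu'}\mathcal A$ be a unit vector, and let $\omega=\|v-\sum_iv_i\|$ with $v_i\in T_i$. Then $\|\sum_iWv_i\|\le2\omega$. By the definition of $\gamma_i'$,

$$\|v_i\|\le C\delta^{-4}(\gamma_i')^{-1/2}\omega.\tag{13}$$

*Step 3: a localized test vector.* Translate the array to have a corner at the origin, which does not change the spaces involved. Fix a nonzero bump function $0\le\chi\le1$, supported in $(0,\theta)^R$ and of Gevrey order $4/3$. Its products with polynomials have Fourier transforms that decay like $\exp(-c|\cdot|^{3/4})$.

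Put $z(t)=\chi(t/L)v(t)$. By (3), $\langle z,v\rangle\ge c$. Poisson summation gives

$$|\langle z,v_i\rangle|\le C\|v_i\|\exp\big(-c|\mu_i|_L^{3/4}\big).$$

With (13), we obtain $c\le\omega\,(1+C\delta^{-4}\Sigma)$. This bounds the distance from $v$ to $\sum_iT_i$ from below, uniformly in $v$ and $\mu'$. Step 1 completes the proof. ∎

### C. The Residual Excludes False Sources

Let $J_0(\vartheta)$ be the Jacobian of $f_1$ at a source $\vartheta$ whose symbol vector has unit norm. These sources form a manifold of dimension $\kappa-1$, and they produce all tangent spaces. If $\vartheta$ has frequency $\mu'$, then $J_0^Tx=E^T\psi_x(\mu')$. By (3), the $\ell\times\kappa$ matrix $E$ has singular values in $[c,C]$ and is Lipschitz in the phase and the symbols.

**Lemma 6.** *Let $z=\Pi_\zeta w$. For every $\delta\in(0,1)$ there is $\tau>0$ such that, for each cell $Q$, the following holds with probability at least $1-\delta$. Every $\vartheta$ whose frequency lies in $Q$, at $|\cdot|_L$-distance at least $\delta$ from all frequencies of $\zeta$, satisfies $\|J_0(\vartheta)^Tz\|>\tau$.*

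*Proof:* All derivatives of $\psi_z$ with respect to $L\mu$ have bounded variance. By the Sobolev embedding on $Q$, the map $\vartheta\mapsto J_0(\vartheta)^Tz$ has Lipschitz constant at most some $A_\delta$, except with probability $\delta/3$.

Condition on a $\zeta$ that satisfies Lemma 5 with $\delta/3$. For each admissible $\vartheta$, the vector $J_0^Tz$ is Gaussian in $\mathbb R^\kappa$ with covariance at least $c_\delta I$. Choose a $\tau$-net of the admissible set with $O(\tau^{-(\kappa-1)})$ points.

If $\|J_0^Tz\|\le\tau$ somewhere and the Lipschitz bound holds, then $\|J_0^Tz\|\le(1+A_\delta)\tau$ at a net point. This has probability at most $C_\delta\tau^{-(\kappa-1)}\tau^\kappa=C_\delta\tau$. Choose $\tau$ small. ∎

### D. Completion of the Proof

Fix $\delta_1>0$, take $\tau$ from Lemma 6 with $\delta_1$, and apply Lemma 4 with a small $\eta$. If $M/\sigma_{\rm n}^2\ge\varrho_0=1/(2\sigma_0^2)$, the estimator can raise the noise to the level $u$ of that lemma. It then draws $(\zeta',w')$ from the conditional law of $(\zeta,w)$ given $y$, and returns the frequencies of $\zeta'$.

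The pairs $(\zeta,w)$ and $(\zeta',w')$ are exchangeable. Both $z=\Pi_\zeta w$ and $z'=\Pi_{\zeta'}w'$ are close to $\mathbb E[w\mid y]$, so

$$\mathbb E\|z-z'\|^2\le C\sqrt\eta M .$$

By (4) and the Sobolev embedding on each cell, $\sum_Q\sup_Q\|\psi_x\|^2\le C\|x\|^2$ for every $x$.

Call a cell *bad* if the event of Lemma 6 fails there, or if $\|J_0(\vartheta)^T(z-z')\|>\tau$ for some $\vartheta$ with frequency in it. The expected number of bad cells is at most $C(\delta_1+\sqrt\eta/\tau^2)M$.

The vector $z'$ is orthogonal to the tangent space of each source of $\zeta'$. If such a source lies in a cell that is not bad, it satisfies $\|J_0^Tz\|\le\tau$. It is therefore within $\delta_1$ of a frequency of $\zeta$.

The cell occupancies $n_Q$ of $\zeta'$ satisfy $\mathbb E\sum_Qn_Q^2\le CM$. By Cauchy-Schwarz and $d\ge\epsilon M$, the expected fraction of its sources in bad cells is at most

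$$C\big(\delta_1+\sqrt\eta/\tau^2\big)^{1/2}.$$

By exchangeability, the same bound holds for the expected fraction of frequencies of $\zeta$ with no frequency of $\zeta'$ within $\delta_1$. Finally, $\Pr\{\|\xi_i-\zeta_i\|>\delta_1\}\le C\eta/\delta_1^2$. Choosing first $\delta_1\le\delta/2$ and then $\eta$ sufficiently small proves the theorem. ∎

## References

[1] J. Steinwandt, F. Roemer, M. Haardt, and G. Del Galdo, "Deterministic Cramér-Rao bound for strictly non-circular sources and analytical analysis of the achievable gains," arXiv:1504.00203, 2015.

[2] P. Stoica and A. Nehorai, "MUSIC, maximum likelihood, and Cramér-Rao bound," *IEEE Trans. Acoust., Speech, Signal Process.*, 1989.

[3] M. Haardt and F. Roemer, "Enhancements of Unitary ESPRIT for non-circular sources," *Proc. ICASSP*, 2004.

[4] H. Abeida and J.-P. Delmas, "Refinement and derivation of statistical resolution limits for circular or rectilinear correlated sources in CES data models," *Signal Process.*, 2022.

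[5] M. Wax and I. Ziskind, "On unique localization of multiple sources by passive sensor arrays," *IEEE Trans. Acoust., Speech, Signal Process.*, 1989.

[6] T. Jiang, N. D. Sidiropoulos, and J. M. F. ten Berge, "Almost-sure identifiability of multidimensional harmonic retrieval," *IEEE Trans. Signal Process.*, 2001.

[7] J. Alexander and A. Hirschowitz, "Polynomial interpolation in several variables," *J. Algebraic Geom.*, 1995.

[8] A. Laface and E. Postinghel, "Secant varieties of Segre-Veronese embeddings of $(\mathbb P^1)^r$," *Math. Ann.*, 2013.

[9] A. Laface, A. Massarenti, and R. Rischter, "On secant defectiveness and identifiability of Segre-Veronese varieties," *Rev. Mat. Iberoam.*, 2022.

[10] A. Taveira Blomenhofer and A. Casarotti, "Nondefectivity of invariant secant varieties," arXiv:2312.12335.

[11] B. Ådlandsvik, "Joins and higher secant varieties," *Math. Scand.*, 1987.

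[12] A. Moitra, "Super-resolution, extremal functions and the condition number of Vandermonde matrices," *Proc. STOC*, 2015.

[13] S. Chen and A. Moitra, "Algorithmic foundations for the diffraction limit," *Proc. STOC*, 2021.

[14] W. Li, Z. Zhu, W. Gao, and W. Liao, "Stability and super-resolution of MUSIC and ESPRIT for multi-snapshot spectral estimation," arXiv:2105.14304.

[15] W. Huang and P. Liu, "Stability analysis of single- and multi-snapshot ESPRIT," arXiv:2611.13633, 2026.

[16] N. Diab and D. Batenkov, "Spectra of multivariate Vandermonde matrices and min-max error bounds for the high-dimensional super-resolution problem," arXiv:2610.24670, 2026.

[17] Y. Wu and S. Verdú, "Optimal phase transitions in compressed sensing," *IEEE Trans. Inf. Theory*, 2012.

[18] G. Reeves and H. D. Pfister, "Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity," *IEEE Trans. Inf. Theory*, 2024.

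[19] L. Chiantini and C. Ciliberto, "Weakly defective varieties," *Trans. Amer. Math. Soc.*, 2002.

[20] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford Univ. Press, 2013.

[21] O. Kovrijkine, "Some results related to the Logvinenko-Sereda theorem," *Proc. Amer. Math. Soc.*, 2001.

[22] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[23] S. Verdú, "Mismatched estimation and relative entropy," *IEEE Trans. Inf. Theory*, 2010.
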